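\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Differential Spectrum of the Power Mapping $x^d$\\ with a Fixed Integer Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differential spectra of $x^{p^n-3}$ and $x^{p^n-4}$ over $\gf_{p^n}$ are known. In this paper we treat $x^{p^n-r}$ for every $r\ge3$ and every prime $p$, together with $x^d$ for every fixed positive $d$ outside four classical families. For all these exponents we determine the Galois group of the derivative equation, and we show that the four families are true exceptions. Each entry of the spectrum is then the sum of an explicit multiple of $p^n$, a combination of $n$-th powers of Frobenius eigenvalues, and a periodic term. This gives the exact differential uniformity as soon as $p^n$ exceeds an explicit bound. As an application, we list the integer exponents that are differentially at most $2$-uniform over infinitely many fields of a given odd characteristic.
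\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $q=p^n$, and $\gf_q$ is the field of order $q$. For a nonzero integer $d$ we consider the power mapping $F(x)=x^d$ on $\gf_q$, with $F(0)=0$. The negative exponent $d=1-r$ gives the mapping $x^{p^n-r}$. The number of solutions of $F(x+a)-F(x)=b$ with $a\neq0$ depends only on $b/a^d$, so it is enough to study
\[\delta_F(b)=|\{x\in\gf_q: F(x+1)-F(x)=b\}|.\]

\begin{definition}
The differential uniformity of $F$ is $\delta(F)=\max_b\delta_F(b)$. Its differential spectrum is the sequence of the numbers $\omega_i=|\{b\in\gf_q:\delta_F(b)=i\}|$, $i\ge0$.
\end{definition}

These invariants measure resistance to differential cryptanalysis, and they also count words of small weight in cyclic codes. The exponents $d$ and $pd$ have the same spectrum, so we always assume $p\nmid d$. For $d\in\{-1,1,2,3\}$ the derivative equation is at most quadratic and the spectrum is classical.

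Helleseth, Rong and Sandberg \cite{HRS} proved $\delta(F)\le5$ for $d=-2$. The spectrum for this exponent was found by Xia, Zhang, Li and Helleseth \cite{XZLH} when $p=3$, and by Yan, Xia, Li, Helleseth, Xiong and Luo \cite{Yan} for all odd $p$. The latter result has the following form.

\begin{theorem}[\cite{Yan}]\label{old}
Let $p\ge5$, $F(x)=x^{p^n-3}$ and $\Gamma=\sum_{x\in\gf_q}\eta(x(x-1)(x+3))$, where $\eta$ is the quadratic character. Up to explicit terms that are periodic in $n$,
\[[\omega_0,\ldots,\omega_5]=\Big[\frac{3q+\Gamma}{8},\ \frac q3,\ \frac{q-\Gamma}{4},\ 0,\ \frac{q+3\Gamma}{24},\ 0\Big].\]
\end{theorem}

Recently Fan \cite{Fan} settled the next exponent $d=-3$ for $p\ge5$. He also observed that the $\omega_i$ satisfy linear recurrences in $n$ for any fixed exponent. For general $d$, earlier work concerns the extreme values of $\delta(F)$. Hernando and McGuire \cite{HM} classified the positive $d$ with $\delta(F)=2$ for infinitely many $n$ when $p=2$, and Zieve \cite{Zieve} did the same for $\delta(F)=1$ and odd $p$. At the other extreme, Aubry, Herbaut and Voloch \cite{AHV} used monodromy groups to show that binary polynomials of certain degrees have maximal differential uniformity for large $n$; see also \cite{AHI}. The passage from monodromy groups to value distributions goes back at least to Cohen \cite{Cohen}.

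We ask what Theorem \ref{old} becomes for arbitrary $d$ and $p$. The difficulty is that $p$ may be small compared with $d$, so that critical values of the derivative coincide and its ramification is wild. It turns out that the answer is uniform, apart from the following exponents.

\begin{definition}\label{special}
The exponent $d$ is \emph{special} if one of the following holds for some power $P>1$ of $p$:

\noindent{\rm (a)} $d=P+1$;

\noindent{\rm (b)} $p$ is odd and $d=(P+1)/2$;

\noindent{\rm (c)} $P\ge3$ and $d=(P^j+1)/(P+1)$ with $j\ge3$ odd;

\noindent{\rm (d)} $p=2$ and $d=\pm(P-1)$.
\end{definition}

The Galois group of $(x+1)^d-x^d=t$ lies in a symmetric group when $d$ is even, and in a hyperoctahedral group when $d$ is odd. We prove that it contains the commutator subgroup of this group unless $d$ is special (Theorem \ref{big}), and we then identify it exactly (Theorem \ref{signs}). The special negative exponents are treated as well. The main result, Theorem \ref{main}, gives the spectrum for all $n$ and the differential uniformity for all large $n$. It covers every $d\le-2$ and every nonspecial $d\ge4$, in every characteristic. The proofs use consequences of the classification of finite simple groups and, for positive $d$, a theorem of Katz and Tiep on exponential sums.

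Section \ref{pre} computes the ramification of the derivative and collects facts on permutation groups. Section \ref{mon} determines the Galois group. The spectrum and its applications are in Section \ref{spec}, and Section \ref{end} contains concluding remarks.

\section{Ramification of the derivative and some permutation groups}\label{pre}

Unless stated otherwise, $d\ge4$ or $d\le-2$. Let $K=\overline{\gf}_p$, let $U_j$ be the group of $j$-th roots of unity in $K$, and put
\[f(x)=(x+1)^d-x^d,\qquad d-1=Qe,\qquad m=|e|,\]
where $Q\ge1$ is a power of $p$ and $p\nmid e$. The degree of $f$ is $D=d-1$ if $d>0$, and $D=2|d|$ if $d<0$. Let $G$ be the Galois group of $f(x)=t$ over $K(t)$, acting on the $D$ roots.

We have $f(-1-x)=(-1)^{d+1}f(x)$. For odd $d$ the roots therefore fall into \emph{pairs} $\{x,-1-x\}$. Define a rational function $h$ of degree $N$ and a group $W\ge G$ by
\[\begin{array}{llll}
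h=f,& N=D,& W=S_N&\text{if $d$ is even},\\
h(x^2+x)=f(x),& N=D/2,& W=C_2\wr S_N&\text{if $d$ is odd}.
\end{array}\]
The image $H$ of $G$ in $S_N$ is the Galois group of $h=t$ over $K(t)$. The commutator subgroup $W'$ is $A_N$ or $C_2^{N-1}\rtimes A_N$, respectively.

An inertia group at $t=c$ has one orbit for each point of $f^{-1}(c)$, and it acts on that orbit through the Galois group of the local extension. These local groups are as follows.

\begin{lemma}\label{ram}
{\rm (i)} The ramified points of $f$ over $t\neq0,\infty$ are $x_\zeta=1/(\zeta-1)$ for $\zeta\in U_m\setminus\{1\}$, and $f(x_\zeta)=(\zeta-1)^{1-d}$. The different exponent at $x_\zeta$ is $Q$. The ramification index is $Q+1$ if $\zeta^{Q-1}=1$, and $Q$ otherwise.

\noindent{\rm (ii)} Let $\zeta^{Q-1}\ne1$ and $s=t/f(x_\zeta)-1$. The local extension of $K((s))$ at $x_\zeta$ has Galois group $\AGL_1(Q)$, and its Galois closure is defined by
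\[(w^Q-w)^{Q-1}=\frac{\kappa_\zeta}{s},\qquad \kappa_\zeta=\frac{e\,(x_\zeta^Q-x_\zeta)^{Q+1}}{(x_\zeta^2+x_\zeta)^Q}.\]

\noindent{\rm (iii)} The point $x=\infty$ has index $Qm$. It lies over $t=\infty$ if $d>0$ and over $t=0$ if $d<0$, and no other point of its fibre is ramified. The inertia group there is $T=V\rtimes U_m$. Here $V$ is trivial if $Q=1$. Otherwise $V$ is the additive group of $\gf_Q(U_m)$, on which $U_m$ acts by multiplication.

\noindent{\rm (iv)} If $d>0$, then $t=0$ is unramified. If $d<0$, the inertia group at $t=\infty$ is generated by a product of two $|d|$-cycles.

Moreover, all ramification breaks in the upper numbering are at most $1$.
\end{lemma}

\begin{proof}
We have $f'=d\,((x+1)^e-x^e)^Q$. Its finite zeros are the $x_\zeta$, each of order $Q$, and $f(x_\zeta)=x_\zeta^{d-1}\ne0$. For $d<0$ the poles $0$ and $-1$ of $f$ have order $|d|$. This proves (iv), and it proves the whole lemma when $Q=1$.

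Let $Q>1$ and $a=x_\zeta$. From $(a+z)^d=a^{d-1}(a+z)(1+z^Q/a^Q)^e$ and the same identity for $a+1$ we get
\[s=\frac{f(a+z)}{f(a)}-1=\frac{e}{(a^2+a)^Q}\big((a^Q-a)z^Q-z^{Q+1}\big)+O(z^{2Q}).\]
This gives (i). If $a^Q\ne a$, rescaling $z$ gives $s/\kappa_\zeta=z^Q-z^{Q+1}+O(z^{Q+2})$. A substitution $z\mapsto z+\gamma z^j$ with $j\ge2$ first changes this series at $z^{Q+j}$, by $-\gamma$, or by $\gamma^2-\gamma$ if $Q=j=2$. Hence we may choose the parameter so that $s/\kappa_\zeta=z^Q(1-z)^{1-Q}$. Putting $z=w^{1-Q}$ gives (ii), with upper break $1/(Q-1)$.

At $x=\infty$ we have $f=x^{Qe}(1+ex^{1-Q}+O(x^{-Q}))$. Thus $\tau=t^{1/e}=x^Q+x+O(1)$, and $\tau=z^Q+z$ for some $z=x+O(1)$. The Galois closure is obtained from $K((1/\tau))$ by solving $z^Q+z=\xi\tau$ for all $\xi\in U_m$. Choose $\lambda_0$ with $\lambda_0^{Q-1}=-1$. The closure is then the compositum of the extensions $w^p-w=\lambda\tau$ with $\lambda\in\lambda_0\gf_Q(U_m)$. Artin--Schreier duality gives (iii), with upper break $1/m$.
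\end{proof}

For odd $d$ and $\zeta\ne\pm1$, the function $h$ has the same local extension at the common image of $x_\zeta$ and $x_{1/\zeta}$. If $p$ is also odd, then at the image of $x_{-1}=-1/2$ it has index $(Q+1)/2$ and different exponent $(Q-1)/2$.

We use three known results on a finite primitive group $L$ of degree $N$ that does not contain $A_N$.

\begin{itemize}
\item[(G1)] (Jordan; \cite[\S3.3]{DM}.) $L$ contains no transposition, no $3$-cycle, and no cycle of prime length at most $N-3$.
\item[(G2)] (\cite[\S7.7]{DM}.) If $L$ is $2$-transitive, then one of the following holds: $L$ is affine and $N$ is a prime power; the socle is $\mathrm{PSL}_a(\ell)$, acting on projective points; the socle is $\mathrm{PSU}_3(\ell)$ or ${}^2G_2(\ell)$ and $N=\ell^3+1$; the socle is $\mathrm{Sz}(\ell)$ and $N=\ell^2+1$; $L=\Sp_{2a}(2)$ with $a\ge3$ and $N=2^{a-1}(2^a\pm1)$; or $N\in\{11,12,15,22,23,24,28,176,276\}$.
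\item[(G3)] (\cite{Kantor,Neumann}; see \cite[\S7.4]{DM}.) Suppose that $1\le|\Phi|\le N-2$ and that the pointwise stabilizer of the set $\Phi$ is transitive on its complement. Then $L$ is $(|\Phi|+1)$-transitive, or $L$ preserves an affine or projective space in which $\Phi$ is a subspace, or $(N,|\Phi|)\in\{(22,6),(23,7),(24,8)\}$.
\end{itemize}

\begin{lemma}\label{jordan}
Let $L\le S_N$ be transitive, $N\ge3$. Let $J\le L$ be transitive on a set $\Lambda$ of $\lfloor N/2\rfloor+1$ points and fix the other points. Then the size of every proper block divides $|\Lambda|$. If $N\not\equiv2\pmod4$, then either $L\ge A_N$, or $N+1$ is a power of $2$ and $J$ is not cyclic.
\end{lemma}

\begin{proof}
A block meeting both $\Lambda$ and its complement $\Phi$ is $J$-invariant. It therefore contains $\Lambda$ and is the whole set. So $\Lambda$ is a union of blocks in every proper block system.

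If $N\not\equiv2\pmod4$, then $\gcd(N,|\Lambda|)=1$ and $L$ is primitive. Suppose that $L\not\ge A_N$. Then $N\ge5$, $|\Phi|\ge2$ and $N-2|\Phi|\in\{1,2\}$. By (G2), such a group can be $\lceil N/2\rceil$-transitive only for $N=6$. Comparing sizes in (G3), we find that $\Phi$ is a hyperplane of a projective space over $\gf_2$. Thus $N+1=2^a\ge8$, and $J$ is elementary abelian of order $2^{a-1}$.
\end{proof}

\begin{lemma}\label{half}
Let $L\not\ge A_N$ be $2$-transitive or affine of degree $N$. If a nontrivial subgroup $I$ fixes more than $N/2$ points, then $|I|=2$ and $N$ is even.
\end{lemma}

\begin{proof}
A nonidentity affine map fixes at most half of the points, so $L$ is almost simple. Burness and Guralnick \cite[Corollary 3]{BG} list the elements of prime order $r$ in almost simple primitive groups that fix more than $N/r$ points. In a $2$-transitive group not containing $A_N$, the only ones that fix more than $N/2$ points are the transvections of $\Sp_{2a}(2)$, with $N=2^{a-1}(2^a-1)$.

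Thus $I$ is a $2$-group whose involutions are transvections. The product of two distinct symplectic transvections over $\gf_2$ is not a transvection. An element of order $4$ in $I$ would have exactly one Jordan block of size $3$, which is impossible in a symplectic group. Hence $I$ has no subgroup of order $4$.
\end{proof}

\begin{lemma}\label{wreath}
Let $N\ge3$, and let $L\le C_2\wr S_N$ be transitive, with image containing $A_N$. If $L\not\ge(C_2\wr S_N)'$, then $L\cap C_2^N$ consists of constant vectors. If in addition $N\ne4$, then $L$ has a block of size $N$.
\end{lemma}

\begin{proof}
Suppose that $L\cap C_2^N$ contains a nonconstant vector. Adding its image under a suitable $3$-cycle gives a vector of weight $2$. So $L$ contains the group $E$ of vectors of even weight. In $(C_2\wr S_N)/E=C_2\times S_N$ the squares of lifts of $3$-cycles generate $A_N$. Hence $L$ contains the commutator subgroup.

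Otherwise each $3$-cycle has a unique lift of order $3$ in $L$, and this lift fixes the other pairs pointwise. The bijection from pair $i$ to pair $j$ induced by the lift of $(i\,j\,k)$ does not depend on $k$. This is trivial for $N=3$. For $N\ge5$ it follows by conjugating with lifts of $3$-cycles that fix $i$ and $j$. Going around the lift of $(i\,j\,k)$ shows that these bijections are compatible. They split the $2N$ points into two classes of size $N$, and $L$ preserves this partition.
\end{proof}

\section{The Galois group of the derivative equation}\label{mon}

\subsection{Negative exponents}

\begin{lemma}\label{neg}
Let $d\le-2$. If $d$ is not special, then $G\ge W'$. If $p=2$ and $d=1-2^a$, then $G$ is the stabilizer in $\GL_{a+1}(2)$ of a nonzero vector $v$, acting on the vectors other than $0$ and $v$. In this case the Galois group over $\gf_2(t)$ is also $G$.
\end{lemma}

\begin{proof}
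The group $T$ is transitive on $|d|+1$ of the $2|d|$ roots and fixes the rest. If $d$ is even, Lemma \ref{jordan} gives $G\ge A_N$. If $d$ is odd, apply that lemma to the image of $T$ in $H$. We get $H\ge A_N$ unless $|d|+1$ is a power of $2$ and $T$ is not cyclic. In that case $Q>1$, so $p=2$ and $d$ is special. Also $G$ has no block of size $N$, since $N\nmid N+1$. So Lemma \ref{wreath} gives $G\ge W'$ for nonspecial $d$.

If $p=2$ and $d=1-Q$ with $Q=2^a$, then $f=(x^Q+x)/(x^2+x)^Q$. The roots of $f=t$, together with $0$ and $1$, form an $\gf_2$-space $E$ of dimension $a+1$ (compare \cite{BCC}). The Galois group over $\gf_2(t)$ acts linearly on $E$ and fixes $v=1$. The group $T$ fixes pointwise a hyperplane containing $v$ and is transitive on its complement. So it contains all transvections with that axis. Since $G$ is transitive on the nonzero vectors of $E/\langle v\rangle$, it is transitive on the hyperplanes of this space. Thus $G$ contains all transvections fixing $v$, and these generate the stabilizer.
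\end{proof}

\subsection{Positive exponents: transitivity}

Let $\psi$ be the canonical additive character of $\gf_q$ and $S(a,b)=\sum_{x\in\gf_q}\psi(ax^d+bx)$. For $d>1$, the function $b\mapsto-S(1,b)$ is the trace function of a local system of rank $d-1$ on the affine line, pure of weight $1$. We need the following result of Katz and Tiep \cite[Theorems 10.2.4 and 10.2.6]{KT}; see also \cite{RL} and \cite[Section 1]{GR}.

\begin{itemize}
\item[(KT)] The geometric monodromy group of this system is finite exactly when $d=p^a+1$ with $a\ge0$, or $d=(p^a+1)/2$, or $d=(p^{aj}+1)/(p^a+1)$ with $j$ odd, or $(p,d)=(5,7)$. Otherwise it is $\Sp_{d-1}$ for odd $d$, and it contains $\mathrm{SL}_{d-1}$ for even $d$.
\end{itemize}

The idea of counting irreducible components by a fourth moment, used next, is taken from \cite{RL,KT2}.

\begin{lemma}\label{trans}
Let $d\ge6$ be nonspecial. Then $H$ is $2$-transitive, or else $Q=2$, $N$ is prime and $H\le\AGL_1(N)$. If $d$ is odd, then $G$ has no block of size $N$.
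\end{lemma}

\begin{proof}
\emph{Case 1: $Q\ne2$ and $(p,d)\ne(5,7)$.} The exponents $(2^j+1)/3$ have $Q=2$, so the group in (KT) is infinite. The tensor square of its representation has $\rho$ irreducible constituents, all distinct, where $\rho=2$ for even $d$ and $\rho=3$ for odd $d$. For each $a\ne0$, the system attached to $S(a,\cdot)$ is geometrically a multiplicative translate of the one in (KT). Deligne's theorem \cite{Deligne} therefore gives $\sum_b|S(a,b)|^4\le\rho q^3+O(q^{5/2})$, uniformly in $a$. By orthogonality of characters,
\[|\{(x,x')\in\gf_q^2:f(x)=f(x')\}|=\frac1{q^2(q-1)}\sum_{a\ne0}\sum_b|S(a,b)|^4\le\rho q+O(\sqrt q).\]
Take $q$ large and such that all components of the curve $f(x)=f(x')$ are defined over $\gf_q$. By Weil's bound there are at most $\rho$ components. So $G$ has at most $\rho$ orbits on ordered couples of roots. For odd $d$ this means that the stabilizer of a root is transitive on the roots outside its pair. Both assertions follow.

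\emph{Case 2: $(p,d)=(5,7)$.} For $\zeta$ of order $2,3,6$ we have $(\zeta-1)^6=64,-27,1$, and these are distinct modulo $5$. So $G$ contains the transposition of a pair, and $H$ contains a transposition. Hence $G=W$.

\emph{Case 3: $Q=2$.} Here $N=m>1$ is odd. If $H$ is imprimitive, then $f=g\circ f_1$ for polynomials with $\deg g>1$ odd and $\deg f_1>2$. Let $b$ be a root of $g'$. All finite ramification indices of $f$ are at most $2$, so $f_1$ is unramified over $b$. The local extensions of $f$ at the $\deg f_1$ points of $f_1^{-1}(b)$ are thus all isomorphic to that of $g$ at $b$. By Lemma \ref{ram}(ii) they are given by $w^2+w=(x_\zeta^2+x_\zeta)/s$. So $x^2+x$ is constant on more than two points, which is absurd.

Hence $H$ is primitive. It contains an $N$-cycle, because $h$ is a polynomial of odd degree. The first assertion is now the theorem of Burnside and Schur \cite[\S3.5]{DM}. The second holds because the transitive group $T$ has no subgroup of index $2$.
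\end{proof}

\subsection{Positive exponents: the tame case}

\begin{lemma}\label{tame}
If $d\ge6$ is nonspecial and $Q=1$, then $H\ge A_N$.
\end{lemma}

\begin{proof}
Suppose not. The polynomial $h$ is tamely ramified, so its branch cycles are those of a complex polynomial. The finite branch cycles are involutions and generate $H$. If there are at most two, then $H$ is cyclic or dihedral, and double transitivity forces $H=S_3$. So there are at least three.

By the classification of primitive monodromy groups of polynomials \cite{Muller}, there are then exactly three, $N\in\{7,13,15\}$, and they consist of $(2,2,2)$, $(4,4,4)$ or $(4,4,6)$ transpositions, respectively. For even $d$ the finite branch points are nonzero and occur in couples $\pm c$. Hence $d=2N+1\in\{15,27,31\}$, and $p\ge5$.

Let $\xi$ generate $U_N$ and put $u_j=(1-\xi^j)^{2N}=u_{-j}$. The reciprocals of the $N-1$ critical values of $h$ are
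\begin{equation}\label{values}
u_j\quad\text{and}\quad u_{2j}/u_j=(1+\xi^j)^{2N},\qquad 1\le j\le (N-1)/2.
\end{equation}
They form a set $\Sigma$ of three elements, with the multiplicities above. Since $\sum_{\zeta\in U_{2N}}(\zeta-1)^{2N}=4N$ and $\prod_{j=1}^{N-1}(1-\xi^j)=N$, the numbers (\ref{values}) have
\begin{equation}\label{sumprod}
\text{sum }\ 2N-2^{2N-1}\qquad\text{and product }\ (-1)^{(N-1)/2}N^N.
\end{equation}
The maps $\zeta\mapsto1/\zeta$ and $\zeta\mapsto1-\zeta$ act on $\{\zeta\in U_{2N}:1-\zeta\in U_{2N}\}$. All orbits have size $6$, except $\{-1,2,1/2\}$ and the two primitive sixth roots of unity. So the multiplicity $\nu$ of $1$ in (\ref{values}) satisfies
\begin{equation}\label{nu}
\nu\equiv[2\in U_{2N}]+[3\mid N]\pmod 3,
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise.

\emph{Case 1: $N=7$ or $13$.} We claim that $1\notin\Sigma$. Otherwise (\ref{nu}) gives $N=13$, $\nu=4$ and $p\mid2^{26}-1$. Thus $p\in\{2731,8191\}$ and $U_{26}=\{\pm2^i\}$. A vanishing sum of three such elements can be scaled so that its exponents lie in $[0,8]$, and then it vanishes in $\mathbb Z$. This gives $\nu=1$, a contradiction.

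So $u_1,u_2,u_4,\ldots$ is a closed walk of length $(N-1)/2$ on the triangle $\Sigma$ that moves at each step. Suppose that it runs cyclically through $A,B,C$. Then $(B/A,C/B,A/C)$ is a permutation of $(A,B,C)$. As $1\notin\Sigma$, it is $(A,B,C)$ or $(C,A,B)$. The latter gives $A^2=B^2=C^2=1$, which is impossible. So $\Sigma=\{A,A^2,A^4\}$ with $A$ of order $7$.

If the walk is not cyclic, then $N=13$ and each edge is used equally often in both directions. Each vertex is visited at most three times, so each element of $\Sigma$ occurs among the ratios $u_{2j}/u_j$. Hence $\Sigma=\Sigma^{-1}=\{-1,A,A^{-1}\}$. Since $-1$ is a ratio, $A^2=-1$.

In both situations the product in (\ref{sumprod}) is $1$. The sum $\sigma$ of the three elements of $\Sigma$ satisfies $(2\sigma+1)^2=-7$ in the first situation and $\sigma=-1$ in the second. For $N=7$, it follows that $p$ divides both $7^7+1=2^3\cdot113\cdot911$ and $8177^2+7$. But the latter is $106$ modulo $113$ and $491$ modulo $911$. For $N=13$, $p$ divides
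\[13^{13}-1=2^2\cdot3\cdot53\cdot264031\cdot1803647\]
and one of $(2^{24}-14)^2+7$ and $2^{24}-15$. Modulo the last three prime factors, these two numbers are $8$, $50719$, $275313$ and $51$, $143248$, $544378$. So this case is impossible.

\emph{Case 2: $N=15$.} The set $\Sigma$ contains $u_{10}/u_5=1$, $\theta=u_6/u_3$ and $u_{12}/u_6=\theta^{-1}$. Factoring $1-\xi^3$ and $1-\xi^6$ gives $u_1u_4=\theta^{-1}$ and $u_2u_8=\theta$. If $\theta$ has order greater than $3$, then $\Sigma=\{1,\theta,\theta^{-1}\}$, so $\{u_1,u_4\}=\{1,\theta^{-1}\}$ and $\{u_2,u_8\}=\{1,\theta\}$. Some ratio $u_{2j}/u_j$ is then $\theta^{\pm2}\notin\Sigma$. Hence $\theta$ has order at most $3$.

Now $\theta+\theta^{-1}$ is the Lucas number $L_{30}=1860498$, and
\[L_{30}-2=2^4\cdot11^2\cdot31^2,\qquad L_{30}+2=2^2\cdot5^3\cdot61^2,\qquad L_{30}+1=19\cdot181\cdot541.\]
The primes $2,5,31$ divide $d(d-1)$. For $p=61$ the exponent is special. For $p=11$, (\ref{nu}) gives $\nu\equiv2\pmod3$, whereas $\nu\in\{4,6\}$. In the remaining cases $\Sigma=U_3$, and (\ref{sumprod}) gives $15-2^{28}\in U_3$. This number is $-2$ modulo $19$ and $103$ modulo $541$, and neither is a cube root of unity. For $p=181$ we have $64\in U_{30}$ and $63$ is a nonsquare, so the value $63^{30}$ is not in $U_3$. This is the final contradiction.
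\end{proof}

\subsection{Positive exponents: the wild case}

\begin{lemma}\label{wild}
If $d\ge6$ is nonspecial and $Q>1$, then $H\ge A_N$.
\end{lemma}

\begin{proof}
Suppose not. Note that $m>1$, and that $f$ and $h$ have the same finite branch points. The ramification indices of the points $x_\zeta$ add up to at most $Q(m-1)+Q-2<D$. So if there are at least two finite branch points, some nontrivial inertia group $I\le H$ moves fewer than $N/2$ points. By Lemmas \ref{half} and \ref{trans}, $|I|=2$ and $N$ is even. In particular $Q\ne2$. The nontrivial orbits of $I$ have length $Q$ or $Q+1$, apart from at most one of length $(Q+1)/2$. Hence $Q=3$ and $I$ contains a transposition, contrary to (G1).

Thus there is one finite branch point, and all $x_\zeta^m$ have the same value $\gamma$. It follows that $m(x^m-\gamma)=(x-\alpha)((x+1)^m-x^m)$ for some $\alpha\in K$. Differentiation gives
\[(x+1)^{m-1}\big((m+1)x+1-m\alpha\big)=x^{m-1}\big((m+1)x+m(m-\alpha)\big).\]
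If $m=2$, then $N=Q$ and $H$ contains a $(Q+1)/2$-cycle, contrary to Lemma \ref{jordan}. So $m\ge3$, and both linear factors vanish. Then $p\mid m+1$, $\alpha=-1$, and $(x+1)^{m+1}-x^{m+1}$ is constant. Therefore $P=m+1\ge4$ is a power of $p$, and
\[d=Q(P-1)+1,\qquad N=Q(P-1)/2.\]
Since $d$ is not special, $Q\ne P$ and $Q\ne2$. So $N$ is divisible by $p$ and is not a prime power.

Let $\overline T$ and $\overline V$ be the images of $T$ and $V$ in $H$. The group $\overline T$ is solvable and transitive, and its commutator subgroup is $\overline V$. The order of $\overline V$ is divisible by the $p$-part of $N$. Also $\overline V$ is a vector space over $\gf_P$, because $U_m=\gf_P^*$. Hence $|\overline V|\ge P$, and $\overline V$ is a noncyclic elementary abelian $p$-group. We go through the infinite families in (G2).

\emph{Linear groups.} By Huppert's theorem \cite{Huppert}, a solvable linear group that is transitive on nonzero vectors is metacyclic, unless the space has $3^2$, $5^2$, $7^2$, $11^2$, $23^2$ or $3^4$ elements. Apply this to the preimage of $\overline T$ in $\Gamma\mathrm L_a(\ell)$. Since $\overline V$ is not cyclic, $N\in\{4,6,8,10,12,24,40\}$.

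\emph{Unitary, Ree and Suzuki groups.} Here $p\nmid\ell$, and $\overline V\le H'$ lies in $\mathrm{PGU}_3(\ell)$, ${}^2G_2(\ell)$ or $\mathrm{Sz}(\ell)$. The first group has $p$-rank at most $2$. In the other two the Sylow $p$-subgroups are cyclic for odd $p$, and those of ${}^2G_2(\ell)$ have order $8$ for $p=2$. If $p=2$, then $|\overline V|\le8$, so $N\le56$ and $N=28$. If $p$ is odd, then the group is unitary, $p\mid\ell+1$ and $\{P,Q\}=\{p,p^2\}$. This gives $(p-1)^3<N<p^3/2$. So $p=3$ and $N=12$, which is not of the form $\ell^3+1$.

\emph{Symplectic groups.} Here $Q(P-1)=2^a(2^a\pm1)$. For $p=2$ this forces $P=Q$. For odd $p$ the group $T$ has no nontrivial normal $2$-subgroup, so it embeds in $H$. Thus $\Sp_{2a}(2)$ has an element of order $2^a$. This requires $2a>2^{a-1}$, so $a=3$ and $N\in\{28,36\}$.

Altogether $N\in\{4,6,8,10,11,12,15,22,23,24,28,36,40,176,276\}$. As $Q$ is the $p$-part of $2N=Q(P-1)$, the only admissible solutions are $(Q,P)=(8,4)$, $(16,4)$ and $(3,9)$. In the first two, $h$ has a single finite critical point. Lemma \ref{ram} gives a $7$-cycle in degree $12$ and a $17$-cycle in degree $24$, contrary to (G1).

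For $(Q,P)=(3,9)$ there are three wild finite critical points of $h$. Their local Galois closures are $w^3-w=\sqrt{\kappa/s}$, with $\kappa=-1$ and $\kappa=-1\pm i$, where $i^2=-1$. The first $\kappa$ is a square in $\gf_9$ and the other two are not. So the first $\sqrt\kappa$ is not in the $\gf_3$-span of the other two. The wild inertia group therefore contains a $3$-cycle, again contrary to (G1).
\end{proof}

\subsection{Determination of the group}

Let $\varepsilon$ be the character of $W$ given by the sign on $S_N$. For odd $d$, let $\varepsilon'$ be the sign on the $D$ roots. These characters generate the dual of $W/W'$. For odd $p$, a sign character is ramified at $t=c$ exactly when the corresponding discriminant has odd order at $c$, that is, when the different exponents over $c$ have odd sum.

\begin{theorem}\label{big}
If $d$ is not special, then $G\ge W'$. If $d$ is special and $|d|\ge8$, then $G\not\ge W'$.
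\end{theorem}

\begin{proof}
Let $d$ be nonspecial. For $d=4,5$ every transitive subgroup of $W$ contains $W'$. Lemmas \ref{wreath}--\ref{wild} cover all other exponents except $d=9$, where $N=4$, $p\ge5$ and $H\ge A_4$. If $G\not\ge W'$ in this case, then $\varepsilon'$ factors through $H$ by Lemma \ref{wreath}. It is ramified at $f(-1/2)$ and at no other finite point. So it is nontrivial and equals $\varepsilon$ on $G$. Each other branch point of $h$ then carries an even number of the three critical points. Thus $H$ is generated by at most two involutions, a contradiction.

Now let $d$ be special and $|d|\ge8$. We use the labels of Definition \ref{special}. In case (a), $f=x^P+x+1$ and $G$ is abelian. In case (b),
\begin{equation}\label{cheb}
f\Big(\frac{(z-1)^2}{4z}\Big)=\frac{z^D+z^{-D}}2,
\end{equation}
so $G$ is dihedral. In case (d), the roots together with $0$ and $1$ form an $\gf_2$-space on which $G$ acts linearly. A nonidentity element then moves at least $(D+2)/2>4$ roots, while $W'$ contains a double transposition.

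In case (c), write $x=X^{P+1}$ and $x+1=Y^{P+1}$, so that $f=Y^{P^j+1}-X^{P^j+1}$. Choose $a,b\in\gf_{P^2}^*$ with $a^{P+1}-b^{P+1}=1$. The substitution $(X,Y)\mapsto(aX+bY,\,b^PX+a^PY)$ preserves $Y^{P+1}-X^{P+1}$ and $f$. So $x(a+bY/X)^{P+1}$ is another root of $f=t$, and its degree over $K(x)$ lies between $2$ and $P+1<D-2$. This is impossible if $G\ge W'$.
\end{proof}

For nonspecial $d$, the group $G$ is thus the common kernel of
\[\cX=\{\chi:W\to\{\pm1\}\text{ a character with }\chi(G)=1\}.\]
Divide $U_m\setminus\{1\}$ into \emph{classes} according to the value of $(\zeta-1)^m$. By Lemma \ref{ram}, the classes correspond to the branch points of $f$ other than $0$ and $\infty$.

\begin{theorem}\label{signs}
Let $d$ be nonspecial.

\noindent{\rm (i)} Let $d$ be even. Then $\cX=\langle\varepsilon\rangle$ if every class has even size, and $\cX=1$ otherwise.

\noindent{\rm (ii)} Let $d$ and $p$ be odd. Then $\cX=\langle\varepsilon\,(\varepsilon')^{(m+Q+1)/2}\rangle$ if every class not containing $-1$ has size divisible by $4$, and $\cX=1$ otherwise.

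\noindent{\rm (iii)} Let $p=2$. Then $\cX=\langle\varepsilon,\varepsilon'\rangle$ if $Q\ge4$, or if $Q=2$ and $\sum_{\{\zeta,\zeta^{-1}\}\subseteq Z}(\zeta+\zeta^{-1})^{-1}=0$ for every class $Z$. Otherwise $\cX=\langle\varepsilon'\rangle$.
\end{theorem}

\begin{proof}
Let $p$ be odd. By Lemma \ref{ram}(iv), each linear character of $W$ is unramified at one of $0$ and $\infty$. A quadratic extension of $K(t)$ has at least two branch points. So a character lies in $\cX$ if and only if it is unramified at all $c\ne0,\infty$. Since $Q$ is odd, (i) follows.

In (ii) the classes are stable under inversion. Only the class $Z_0$ of $-1$ has odd size, so $\varepsilon'$ is ramified at $Z_0$ and at no other class. At a class $Z\ne Z_0$, the character $\varepsilon$ is ramified exactly when $|Z|/2$ is odd. If this happens for some $Z$, then $\cX=1$. If it never happens, then $|Z_0|\equiv m-1\pmod4$, and the different exponents of $h$ at $Z_0$ have sum
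\[Q\,\frac{|Z_0|-1}2+\frac{Q-1}2\equiv\frac{m+Q+1}2\pmod2.\]
This proves (ii).

In (iii) we have $m>1$, so the inertia groups at $0$ and $\infty$ have no quotient of order $2$. Again only the other branch points matter. There the map $x\mapsto x+1$ matches the inertia orbits in isomorphic couples, so $\varepsilon'\in\cX$. If $Q\ge4$, neither $\AGL_1(Q)$ nor $C_{Q+1}$ has a quotient of order $2$, so $\varepsilon\in\cX$. If $Q=2$, then $\varepsilon$ corresponds locally to $w^2+w=s^{-1}\sum\kappa_\zeta$, summed over the sets $\{\zeta,\zeta^{-1}\}\subseteq Z$. Here $\kappa_\zeta=(\zeta+\zeta^{-1})^{-1}$.
\end{proof}

\section{The differential spectrum of $x^d$}\label{spec}

\subsection{The Frobenius coset}

Let $\widehat G\le W$ be the Galois group of $f=t$ over $\gf_p(t)$. Define a permutation $\phi$ to be multiplication by $p$ on the following set:
\begin{itemize}
\item the nonzero residues modulo $d$, if $d>0$ (for odd $d$ the pairs are $\{j,-j\}$);
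\item the residues modulo $2|d|$, if $d<0$ is even;
\item two copies of the residues modulo $|d|$, if $d<0$ is odd (a pair consists of the two copies of a residue).
\end{itemize}

\begin{lemma}\label{frob}
For a suitable labelling of the roots, $\phi$ lies in $\widehat G$ and induces the $p$-th power map on constants.
\end{lemma}

\begin{proof}
For $d>0$ the roots are series in $K[[t]]$ with constant terms $1/(\xi-1)$, where $\xi\in U_d\setminus\{1\}$. For $d<0$ put $t=\tau^d$. The roots are then the series $-1+\xi\tau+\cdots$ with $\xi^d=1$ and $\xi\tau+\cdots$ with $\xi^d=-1$. Raising all coefficients to the $p$-th power fixes $\gf_p(t)$ and replaces $\xi$ by $\xi^p$.
\end{proof}

In particular, for negative $d$ the Zolotarev--Lerch formulas give $\varepsilon(\phi)=(-1)^{(p-1)/2}$ if $d$ is even. If $d$ is odd, they give $\varepsilon'(\phi)=1$ and $\varepsilon(\phi)=\big(\frac p{|d|}\big)$, a Jacobi symbol.

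\subsection{The main result}

Let $\fix(g)$ be the number of roots fixed by $g\in\widehat G$, and let $\theta_i$ be the indicator function of the condition $\fix(g)=i$. For $b\in\mathbb P^1(\gf_q)$, the Frobenius elements at a place over $b$ form a coset of the inertia group, contained in $\phi^nG$. For a class function $\theta$, write $\theta[b]$ for its average on this coset. The number of $\gf_q$-rational points in $f^{-1}(b)$ is $\fix[b]$.

Let $\mathcal R$ be the set of irreducible characters of $\widehat G$ that are nontrivial on $G$. By Weil's theorem (see \cite[Chapter 9]{Rosen}), the Artin $L$-function of $\chi\in\mathcal R$ is a polynomial $\prod_{j=1}^{e_\chi}(1-\gamma_{\chi,j}z)$ with $|\gamma_{\chi,j}|=\sqrt p$. Its degree $e_\chi$ is the degree of the conductor minus $2\chi(1)$. The $\gamma_{\chi,j}$ do not depend on $n$.

Finally, let $\mathcal B$ consist of $0,\pm1,\infty$ and the values $f(x_\zeta)$, and put
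\[\rho_i(n)=|\{b\in\mathcal B\cap\gf_q:\delta_F(b)=i\}|-\sum_{b\in\mathcal B\cap\mathbb P^1(\gf_q)}\theta_i[b].\]
This is a periodic function of $n$, and $|\rho_i(n)|\le|\mathcal B|\le m+3$.

\begin{theorem}\label{main}
Let $p$ be any prime with $p\nmid d$, where either $d\le-2$, or $d\ge4$ is nonspecial. For every $n\ge1$, the differential spectrum of $F(x)=x^d$ over $\gf_q$ is
\begin{equation}\label{exact}
\omega_i=\pi_i\,(q+1)-\sum_{\chi\in\mathcal R}\langle\theta_i,\chi\rangle\sum_{j=1}^{e_\chi}\gamma_{\chi,j}^{\,n}+\rho_i(n),\qquad i\ge0,
\end{equation}
where the $\pi_i$ are as follows.

\noindent{\rm (i)} Let $d$ be nonspecial. Put $u=z-1$ for even $d$ and $u=(z^2-1)/2$ for odd $d$. Then
\begin{equation}\label{gen}
\sum_i\pi_iz^i=\sum_{j=0}^N\frac{u^j}{j!}+\alpha\,\frac{u^{N-1}}{(N-1)!}+\beta\,\frac{u^N}{N!}.
\end{equation}
Here $\beta=\sum_{1\ne\chi\in\cX}\chi(\phi)^n$, with $\cX$ given by Theorem \ref{signs}. Also $\alpha=\varepsilon(\phi)^n$ if $\varepsilon\in\cX$, and $\alpha=0$ otherwise.

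\noindent{\rm (ii)} Let $p=2$ and $d=1-2^a$. For $1\le j\le a+1$, the number $\pi_{2^j-2}$ is $2^j-1$ times the proportion of matrices in $\GL_{a+1}(2)$ whose fixed space has dimension $j$. All other $\pi_i$ vanish.

In both cases $|\omega_i-\pi_i(q+1)|\le2m\sqrt{|W|q}+m+3$. Put
\[\delta_0=\begin{cases}
D-4,&\text{in case {\rm (i)} with $d$ odd and $\alpha=\beta=-1$},\\
D-2,&\text{in the other instances of case {\rm (i)} with $\beta=-1$},\\
D,&\text{otherwise}.
\end{cases}\]
Then $\delta(F)\le\delta_0$ if $d>0$, and $\delta(F)\le\max\{\delta_0,\delta_F(1)\}$ if $d<0$. Equality holds whenever $q\ge9m^2|W|^3$.
\end{theorem}

\begin{proof}
Define $\pi_i$ to be the proportion of elements of $\phi^nG$ with exactly $i$ fixed points. For $b\in\gf_q\setminus\mathcal B$ the fibre is unramified, and $\delta_F(b)$ is the number of fixed points of a Frobenius element. Hence
\[\omega_i=\sum_{b\in\mathbb P^1(\gf_q)}\theta_i[b]+\rho_i(n).\]
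Expand $\theta_i$ in irreducible characters. The characters of $\widehat G/G$ together contribute $\pi_i(q+1)$. For $\chi\in\mathcal R$, the logarithm of the $L$-function gives $\sum_b\chi[b]=-\sum_j\gamma_{\chi,j}^n$. This proves (\ref{exact}).

In case (i), Theorem \ref{big} and orthogonality give
\[\sum_i\pi_iz^i=\sum_{\chi\in\cX}\chi(\phi)^nE_\chi,\qquad E_\chi=\frac1{|W|}\sum_{g\in W}\chi(g)z^{\fix(g)}.\]
Let $\chi\in\{1,\varepsilon\}$. After averaging over $C_2^N$ when $d$ is odd, $E_\chi$ is the mean of $\chi(\sigma)(1+u)^{k(\sigma)}$ over $S_N$, where $k(\sigma)$ is the number of fixed points of $\sigma$. Expand this power over the subsets fixed pointwise by $\sigma$. The coefficient of $u^j$ is $1/j!$ times the mean of $\chi$ on $S_{N-j}$. So
\[E_1=\sum_{j=0}^N\frac{u^j}{j!},\qquad E_\varepsilon=\frac{u^{N-1}}{(N-1)!}+\frac{u^N}{N!}.\]
For $\chi\in\{\varepsilon',\varepsilon\varepsilon'\}$, composing $g$ with the transposition of a pair moved by $g$ changes the sign of $\chi(g)$ and preserves $\fix(g)$. So only $C_2^N$ contributes, and $E_\chi=u^N/N!$. This proves (\ref{gen}). Case (ii) follows from Lemma \ref{neg} by counting the couples $(g,v)$ with $g\in\GL_{a+1}(2)$ and $gv=v\ne0$.

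There are at most $m+1$ branch points. By the last assertion of Lemma \ref{ram}, each contributes at most $2\chi(1)$ to the conductor. So $e_\chi\le2m\chi(1)$. The error bound follows from the Cauchy--Schwarz inequality, since $\sum_\chi|\langle\theta_i,\chi\rangle|^2\le1$ and $\sum_\chi\chi(1)^2\le|W|$.

By (i) and (ii), $\delta_0$ is the largest $i$ with $\pi_i>0$. Hence $\fix[b]\le\delta_0$ for every $b$, ramified or not. The only solutions of $F(x+1)-F(x)=b$ that do not solve $f(x)=b$ are $x=0,-1$ for $d<0$. They give $b=1$ if $d$ is odd. If $d$ is even they give $b=\pm1$, and then $\delta_F(-1)=\delta_F(1)$. This proves the upper bounds. Finally $\pi_{\delta_0}\ge1/|W|$, so the error bound gives $\omega_{\delta_0}>0$ when $q\ge9m^2|W|^3$.
\end{proof}

\begin{remark}
For given $p$ and $d$, Newton's identities recover the $\gamma_{\chi,j}$ from the sums $\sum_b\chi[b]$ with $n\le e_\chi$. After this finite computation, (\ref{exact}) is an explicit function of $n$. The computation plays the role of the point count on the elliptic curve in \cite{Yan}.
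\end{remark}

\subsection{An application and some examples}

The following is an odd-characteristic counterpart of the theorem in \cite{HM}. The exponents in it are known (see \cite{HRS,Zieve}). The new assertion is that there are no others.

\begin{corollary}\label{apn}
Let $p$ be odd and let $d$ be any integer prime to $p$. Then $\delta(F)\le2$ over $\gf_{p^n}$ for infinitely many $n$ if and only if one of the following holds:

\noindent{\rm (i)} $d=3$, or $d=p^k+1$ with $k\ge0$;

\noindent{\rm (ii)} $p\in\{3,5\}$ and $d=(p^k+1)/2$ with $k$ odd;

\noindent{\rm (iii)} $d=-1$ and $p\equiv2\pmod3$, or $d=-2$ and $p=3$.
\end{corollary}

\begin{proof}
The exponents $1,2,3$ are clear. For $d=-1$ we have $\delta(F)\le2$ exactly when $x^2+x+1$ has no root in $\gf_q$. For $d=p^k+1$ the derivative is bijective when $n$ is odd. The exponents in Definition \ref{special}(c) are $1$ modulo $p-1$, so $\delta_F(1)\ge p$ for them.

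Let $d=(p^k+1)/2$. In (\ref{cheb}), the argument of $f$ lies in $\gf_q$ exactly when $z\in U_{q-1}\cup U_{q+1}$. So for large $q$, $\delta(F)$ is the larger of the two numbers $\gcd(D,q\pm1)$. If both are at most $2$, then $(p-1)/2\le2$ and $4\nmid D$, which gives (ii). Conversely, under (ii) both are at most $2$ whenever $\gcd(n,k)=1$.

For the remaining exponents we need $\delta_0\le2$, which leaves $d\in\{4,5,7,-2,-3\}$. The case $(p,d)=(3,-2)$ has $\delta(F)=2$ for odd $n>1$ by \cite[Theorem 7]{HRS}. In all other nonspecial cases $Q=1$, and $m=3,4$ or $6$. The values $(\zeta-1)^m$ are, respectively,
\[\pm3\sqrt{-3};\qquad 16,-4,-4;\qquad 64,-27,-27,1,1.\]
Since $p\nmid d$, Theorem \ref{signs} gives $\cX=1$ and $\delta_0=D\ge3$, unless $(p,d)=(5,-3)$. There $\cX=\langle\varepsilon\varepsilon'\rangle$, so $\alpha=0$ and $\delta_0\ge4$.
\end{proof}

\begin{example}
Let $d=-2$ and $p\ge5$. Then $G=S_4$, and (\ref{gen}) gives $[\pi_0,\ldots,\pi_4]=[\frac38,\frac13,\frac14,0,\frac1{24}]$. The inertia generators are a $3$-cycle, a double transposition and two transpositions. Hence $e_\chi=0$ except when $\chi$ is the standard character times the sign, where $e_\chi=2$. For this $\chi$ the coefficients $\langle\theta_i,\chi\rangle$ are $\frac18,0,-\frac14,0,\frac18$. These are the coefficients of $\Gamma$ in Theorem \ref{old}, and this explains why a single elliptic curve appears there.
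\end{example}

\begin{example}
Let $F(x)=x^{p^n-5}$ with $p$ odd, so that $d=-4$. For $p=5$ there are no classes. For $p\ne5$ we have $m=5$, and all classes have even size exactly when $(1+\zeta)^{10}=1$ for $\zeta$ of order $5$. Since $(1+\zeta)^{10}+(1+\zeta)^{-10}=123$, this means $p=11$. Thus $G=A_8$ for $p\in\{5,11\}$. For all other odd $p$ we have $G=S_8$ and
\[[\pi_0,\ldots,\pi_8]=\frac1{40320}\,[14833,\,14832,\,7420,\,2464,\,630,\,112,\,28,\,0,\,1].\]
We have $\delta_0=6$ if $p=11$ and $n$ is odd, and $\delta_0=8$ in every other case.
\end{example}

\begin{example}
Let $p=2$ and $d=21$. Then $Q=4$, so $G=W'$. Multiplication by $2$ on the ten pairs $\{j,-j\}$ modulo $21$ has cycle type $(6,3,1)$, so $\varepsilon(\phi)=-1$. For large $n$, the mapping $x^{21}$ therefore has differential uniformity $20$ if $n$ is even and $16$ if $n$ is odd.
\end{example}

\section{Concluding remarks}\label{end}

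We have extended the spectrum formula for $x^{p^n-3}$ to all the mappings $x^{p^n-r}$ and to all nonspecial positive exponents, in every characteristic. The leading coefficients and the differential uniformity over large fields are explicit. The Frobenius eigenvalues are not given in closed form and must be computed for each $p$ and $d$, as is already the case for $d=-2$.

Theorem \ref{main} does not cover the special positive exponents. Family (a) has an affine derivative, family (b) is treated in \cite{CHNC}, and the exponents $2^a-1$ are related in \cite{BCC} to those of Theorem \ref{main}(ii). For family (c), formula (\ref{exact}) still holds with $\pi_i$ defined as in its proof, but we have not evaluated these proportions.

\begin{thebibliography}{99}

\bibitem{AHI} Y. Aubry, F. Herbaut and A. Issa, ``Polynomials with maximal differential uniformity and the exceptional APN conjecture,'' \emph{J. Algebra}, vol. 635, 2023.

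\bibitem{AHV} Y. Aubry, F. Herbaut and J. F. Voloch, ``Maximal differential uniformity polynomials,'' \emph{Acta Arith.}, vol. 188, 2019.

\bibitem{BCC} C. Blondeau, A. Canteaut and P. Charpin, ``Differential properties of $x\mapsto x^{2^t-1}$,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{BG} T. C. Burness and R. M. Guralnick, ``Fixed point ratios for finite primitive groups and applications,'' \emph{Adv. Math.}, vol. 411, 2022.

\bibitem{CHNC} S.-T. Choi, S. Hong, J.-S. No and H. Chung, ``Differential spectrum of some power functions in odd prime characteristic,'' \emph{Finite Fields Appl.}, vol. 21, 2013.

\bibitem{Cohen} S. D. Cohen, ``The distribution of polynomials over finite fields,'' \emph{Acta Arith.}, vol. 17, 1970.

\bibitem{Deligne} P. Deligne, ``La conjecture de Weil. II,'' \emph{Publ. Math. IH\'ES}, vol. 52, 1980.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}. Springer, 1996.

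\bibitem{Fan} X. Fan, ``Exact differential spectra for five families of power functions,'' arXiv:2611.26174, 2026.

\bibitem{GR} F. Garc\'ia-Cort\'es and A. Rojas-Le\'on, ``Finite monodromy of some two-parameter families of exponential sums,'' arXiv:2406.10385, 2024.

\bibitem{HRS} T. Helleseth, C. Rong and D. Sandberg, ``New families of almost perfect nonlinear power mappings,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.

\bibitem{HM} F. Hernando and G. McGuire, ``Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions,'' \emph{J. Algebra}, vol. 343, 2011.

\bibitem{Huppert} B. Huppert, ``Zweifach transitive, aufl\"osbare Permutationsgruppen,'' \emph{Math. Z.}, vol. 68, 1957.

\bibitem{Kantor} W. M. Kantor, ``Homogeneous designs and geometric lattices,'' \emph{J. Combin. Theory Ser. A}, vol. 38, 1985.

\bibitem{KT} N. M. Katz and P. H. Tiep, \emph{Exponential Sums, Hypergeometric Sheaves, and Monodromy Groups}, Annals of Mathematics Studies. Princeton Univ. Press, 2025.

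\bibitem{KT2} N. M. Katz and P. H. Tiep, ``Moments, exponential sums, and monodromy groups,'' \emph{Forum Math. Sigma}, vol. 13, 2025.

\bibitem{Muller} P. M\"uller, ``Primitive monodromy groups of polynomials,'' in \emph{Recent Developments in the Inverse Galois Problem}, Contemp. Math., vol. 186, 1995.

\bibitem{Neumann} P. M. Neumann, ``Some primitive permutation groups,'' \emph{Proc. London Math. Soc.} (3), vol. 50, 1985.

\bibitem{RL} A. Rojas-Le\'on, ``Finite monodromy of some families of exponential sums,'' \emph{J. Number Theory}, vol. 197, 2019.

\bibitem{Rosen} M. Rosen, \emph{Number Theory in Function Fields}. Springer, 2002.

\bibitem{XZLH} Y. Xia, X. Zhang, C. Li and T. Helleseth, ``The differential spectrum of a ternary power mapping,'' \emph{Finite Fields Appl.}, vol. 64, 2020.

\bibitem{Yan} H. Yan, Y. Xia, C. Li, T. Helleseth, M. Xiong and J. Luo, ``The differential spectrum of the power mapping $x^{p^n-3}$,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

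\bibitem{Zieve} M. E. Zieve, ``Planar functions and perfect nonlinear monomials over finite fields,'' \emph{Des. Codes Cryptogr.}, vol. 75, 2015.

\end{thebibliography}
\end{document}
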